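\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{exs}[dfn]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\tr}{\mathfrak t}
\newcommand{\e}{\varepsilon}

\title{Deformation quantization for Jordan products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which first order deformations of the product of functions extend to formal Jordan algebra structures, on a manifold or along a Lie algebroid. For real analytic data the only obstruction occurs at second order. It vanishes exactly when the deformation is the square of a Poisson structure on a double cover, which may be branched and singular. We classify all Jordan deformations in rank two, and the unbranched ones in any rank.
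\end{abstract}

\section*{Introduction}

The aim of this paper is to prove the analogue of Kontsevich's quantization theorem \cite{K} for Jordan algebras. The formality theorems of Kontsevich and Calaque \cite{C} describe the associative deformations of the product of functions. Quantum observables, however, are closed only under the anticommutator, and this is the product that Jordan, von Neumann and Wigner took as fundamental \cite{JNW}. So one may ask which deformations of the classical observables exist as Jordan algebras.

In this problem no Poisson bracket is given in advance. The leading part of a first order deformation is a tensor with the symmetries of a curvature tensor. We show, for real analytic data, that such a deformation extends to all orders as soon as it extends to second order. This happens exactly when it is the square of a Poisson structure $\sqrt q\,\pi$ on a double cover $y^2=q$. The cover may be branched and arbitrarily singular, so we obtain Jordan deformations which are not the anticommutator of any star-product on the manifold. We then classify all Jordan deformations of a surface, and in any dimension those with an unbranched leading term. The branched case of the classification in dimension greater than two is left open.

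Jordan algebras with a compatible Lie bracket are a classical topic \cite{AS,L}; there the bracket is extra data, whereas we construct it. Zelmanov's theorem \cite{Z} relates prime Jordan algebras to associative algebras with involution. It motivates our construction but is not used. A low degree deformation complex for Jordan algebras is given in \cite{Co}. The idea of quantizing a singular hypersurface through its Koszul resolution is due to Fr{\o}nsdal and Kontsevich \cite{FK}. Pridham \cite{P} quantizes local complete intersections, and his proof makes essential use of the anti-involution of the Hochschild complex.

The paper is organized as follows. Section 1 contains the statements. In section 2 we extract a Poisson structure from the associator. In section 3 we quantize the double cover and prove the existence theorem. The classification theorems are proved in section 4. An appendix gives the version of formality that we need.

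\section{Main results}

\subsection{Preliminaries: operators and Jordan deformations}

Let $E\to X$ be a real Lie algebroid over a connected manifold, and let $\cO=C^\infty(X)$. We use the notation $UE$, $T_{poly}E$, $D_{poly}E$ of \cite{C}. The case $E=TX$ is the main one.

We call elements of $UE^{\otimes_\cO n}$ \emph{operators} and write them with $n$ arguments. This is justified as follows. For $x\in X$ let $\cA_x$ be the dual of the coalgebra $\R_x\otimes_\cO UE$. By the PBW theorem it is an algebra of formal power series, and its maximal ideal satisfies $\m/\m^2=E_x^*$. Right multiplication makes $UE$ act on $\cA_x$ by differential operators. Thus operators act on $\cA_x$, compatibly with composition, and an operator vanishes at $x$ if and only if all its values lie in $\m$. Identities can therefore be tested on the algebras $\cA_x$, whose elements we call functions.

An operator which is a derivation in each argument is a \emph{tensor}, that is, a section of $E^{\otimes n}$. A bivector $\pi$ is identified with the bracket $\pi(f,g)$ given by the Hochschild--Kostant--Rosenberg (HKR) map. We also view it as a polynomial $\pi(\xi,\eta)$ on $E^*\oplus E^*$, and products such as $\pi^2$ are products of polynomials. By the HKR theorem of \cite{C}, a Hochschild cocycle is a coboundary if and only if its antisymmetrization vanishes.

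\begin{dfn}\emph{
A \emph{Jordan deformation} is a product
$$f\circ g=fg+\sum_{n\geq1}\e^nB_n(f,g),$$
with symmetric operators $B_n$, satisfying $(f\circ f)\circ(f\circ g)=f\circ((f\circ f)\circ g)$. It is \emph{of order $N$} if it is only defined, and Jordan, modulo $\e^{N+1}$. \emph{Equivalences} are conjugations by elements of $1+\e UE[[\e]]$.
}\end{dfn}

We write the associator as
$$\alpha(f,h;g)=(f\circ g)\circ h-f\circ(g\circ h).$$
It is skew in $f,h$. The following identities hold in every Jordan algebra over a $\mathbb Q$-algebra \cite[chapter I]{J}:
\begin{itemize}
\item[(J1)] $\alpha(f,h;\cdot)$ is a derivation of $\circ$, and hence of $\alpha$;
\item[(J2)] $\alpha(f\circ u,h;g)+\alpha(u\circ h,f;g)+\alpha(h\circ f,u;g)=0$;
\item[(J3)] $\alpha(f,h;g)+\alpha(h,g;f)+\alpha(g,f;h)=0$.
\end{itemize}
A symmetric cocycle is a coboundary, so a deformation of order one is determined up to equivalence by its associator.

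\subsection{The existence theorem}

Let $L$ be a real line bundle on $X$ with structure group $\{\pm1\}$. For $q\in\cO$ and $\pi\in\Gamma(\wedge^2E\otimes L)$ put
$$\tau_{q,\pi}(f,h;g)=q\,\pi(\pi(f,h),g)+\tfrac12\,\pi(f,h)\,\pi(q,g).$$

\begin{dfn}\emph{
The pair $(q,\pi)$ is a \emph{Poisson square} if the cyclic sum of $\tau_{q,\pi}$ vanishes. A \emph{formal} Poisson square is defined in the same way, with $q$ and $\pi$ power series in $\e$.
}\end{dfn}

Where $q\neq0$, put $\varpi=\sqrt{|q|}\,\pi$. Then $\tau_{q,\pi}=\mathrm{sign}(q)\,\varpi(\varpi(f,h),g)$, and the condition says that $\varpi$ is Poisson. The bivector $\pi$ itself need not be Poisson.

\begin{thm}[Existence]\label{thm:main}
Let $fg+\e B_1(f,g)$ be a Jordan deformation of order one, with associator $\e\tau$. Consider the conditions:
\begin{enumerate}
\item it extends to a Jordan deformation;
\item it extends to a Jordan deformation of order two;
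\item $\tau=\tau_{q,\pi}$ for some Poisson square $(q,\pi)$.
\end{enumerate}
Then $(3)\Rightarrow(1)\Rightarrow(2)$, and $(2)$ implies that $(3)$ holds on a dense open set. If $X$, $E$ and $B_1$ are real analytic, the three conditions are equivalent.
\end{thm}

The proof attaches a Jordan deformation $J(q,\pi)$ to every formal Poisson square.

\subsection{Classification}

A \emph{formal diffeomorphism} is an element $\exp(v)$ with $v\in\e\Gamma(E)[[\e]]$. It acts on tensors by $e^{\cL_v}$, where $\cL$ is the Lie derivative.

If $E$ has rank two, choose a metric on $L=\wedge^2E$ and let $\pi$ be the unit section of $\wedge^2E\otimes L$. There are no trivectors, so every $(q,\pi)$ is a formal Poisson square. For $Q=\e q\pi^2$ write $J(Q)=J(q,\pi)$.

\begin{thm}\label{thm:two}
Let $E$ have rank two. Then $Q\mapsto J(Q)$ induces a bijection from $\e\,\Gamma((\wedge^2E)^{\otimes2})[[\e]]$ modulo formal diffeomorphisms to the set of equivalence classes of Jordan deformations.
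\end{thm}

In any rank, call $\pi$ \emph{primitive} if the set $\{\pi\neq0\}$ is dense, and a smooth function $\varphi$ on it extends smoothly to $X$ whenever $\varphi\pi$ does. A nowhere vanishing $\pi$ is primitive. So is a $\pi$ for which, near each zero, two of its coefficients have independent differentials. An example is the linear Poisson structure of a Lie algebra with $\dim[\mathfrak g,\mathfrak g]\geq2$.

\begin{thm}\label{thm:unbr}
Let $\pi\in\Gamma(\wedge^2E\otimes L)$ be a primitive Poisson structure, $k\geq1$ and $s=\pm1$. The equivalence classes of Jordan deformations with
\begin{equation}\label{eq:lead}
\alpha(f,h;g)=s\e^k\,\pi(\pi(f,h),g)+O(\e^{k+1})
\end{equation}
are in bijection with the formal Poisson structures $\pi+\e\pi_1+\cdots$, with values in $L$, modulo formal diffeomorphisms.
\end{thm}

\begin{exs}\emph{
(i) On $\R^2$ with coordinates $x,u$, take $\pi=\partial_x\wedge\partial_u$ and $q=u$. The tensor $u\pi^2$ is not the square of a smooth bivector, even a complex one. Hence $J(q,\pi)$ is not the anticommutator of a star-product. Any other function $q$, however singular its zero set, also gives a Jordan deformation.}

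\emph{(ii) The real projective plane carries no symplectic structure, but it has Jordan deformations with nowhere vanishing leading term.}

\emph{(iii) Let $E$ be a Lie algebra. Every nonzero bivector is primitive, so proposition \ref{prop:lead} and theorem \ref{thm:unbr} classify all non-associative Jordan deformations in terms of formal triangular $r$-matrices. They are the Jordan analogues of Drinfeld twists.}
\end{exs}

\section{The associator of a Jordan deformation}

\subsection{Symbols}

Call an operator $\gamma(f,h;g)$ \emph{admissible} if it is skew in $f,h$, is a derivation in $g$, satisfies (J2) for the pointwise product, and its cyclic sum
$$\Gamma(f,h,g)=\gamma(f,h;g)+\gamma(h,g;f)+\gamma(g,f;h)$$
is a tensor. By (J1)--(J3), the leading term of an associator is admissible, with $\Gamma=0$.

\begin{lem}
If $\gamma$ is admissible, then
$$\rho(f,u;h,g)=\gamma(fu,h;g)-f\gamma(u,h;g)-u\gamma(f,h;g)$$
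is a tensor. It is symmetric in each pair of arguments and under the exchange of the pairs, and $\rho(\xi,\xi;\xi,\cdot)=0$.
\end{lem}
\begin{proof}
Clearly $\rho$ is symmetric in $f,u$ and is a derivation in $g$. Since $\Gamma(f,h,g)$ and $\gamma(h,g;f)$ are derivations in $f$, it is symmetric in $h,g$. By (J2) its cyclic sum over $f,u,h$ vanishes. Write this relation four times, once for each choice of the fixed argument. Adding the two relations with $h$ or $g$ fixed and subtracting the other two gives $\rho(f,u;h,g)=\rho(h,g;f,u)$. So $\rho$ is a derivation in every argument.
\end{proof}

The \emph{symbol} of $\gamma$ is $r_\gamma(\xi,\eta)=\frac12\rho(\xi,\xi;\eta,\eta)$. It satisfies
$$r_\gamma(\xi,\eta)=r_\gamma(\eta,\xi)=r_\gamma(\xi,\eta+c\xi)\qquad(c\in\R).$$
It vanishes if and only if $\gamma$ is a tensor, and it commutes with Lie derivatives along vector fields. The operator $\tau_{q,\pi}$ is admissible with symbol $q\pi^2$. For bivectors $\pi,\sigma$, the operator
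$$\delta_\sigma(f,h;g)=\pi(\sigma(f,h),g)+\sigma(\pi(f,h),g)$$
is admissible with symbol $2\pi\sigma$.

For any skew bracket $b$, let $Z_b$ be the cyclic sum of $b(b(f,h),g)$. Then
\begin{equation}\label{eq:jac}
\cL_{b(a,\cdot)}b=-Z_b(a,\cdot,\cdot).
\end{equation}

\begin{lem}\label{lem:key}
Let $\pi$ be a bivector with $\pi(x)\neq0$, and let $\gamma$ be a tensor which is skew in its first two arguments. Suppose that for all $u,v\in\cA_x$
$$\cL_{\gamma(u,v;\cdot)}\pi=-\Gamma(\pi(u,v),\cdot,\cdot).$$
Then $\gamma(x)=0$.
\end{lem}
\begin{proof}
Take $a,b\in\m$ with differentials $\xi,\eta$. Put $u=a^2/2$, $v=b$ and $w=\gamma(\xi,\eta;\cdot)$. At the origin the hypothesis reads
$$w(f)\,\pi(\xi,g)-w(g)\,\pi(\xi,f)=\pi(\xi,\eta)\,\Gamma(\xi,f,g).$$
Taking $f=\xi$ gives $\gamma(\xi,\eta;\xi)\,\pi(\xi,g)=0$. This is an identity of polynomials, so $\gamma(\xi,\eta;\xi)=0$. Hence $\gamma(x)$ is totally skew and $\Gamma=3\gamma$ at $x$. Taking $f=\eta$ now gives $4\pi(\xi,\eta)\gamma(\xi,\eta;g)=0$.
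\end{proof}

\subsection{The leading term}

\begin{prop}\label{prop:lead}
Consider a Jordan deformation of order at least $2k$ with $\alpha=\e^k\tau+O(\e^{k+1})$, and put $r=r_\tau$.
\begin{enumerate}
\item At every point, and for every $\xi$, the quadratic form $r(\xi,\cdot)$ has rank at most one.
\item Near a point where $r\neq0$ we have $r=s\varpi^2$ and $\tau=s\,\tau_{1,\varpi}$. Here $s=\pm1$, and $\varpi$ is a Poisson structure, unique up to sign.
\item $\tau=0$ on the interior of $\{r=0\}$.
\end{enumerate}
\end{prop}
\begin{proof}
By (J1) at order $\e^{2k}$, every vector field $D=\tau(u,v;\cdot)$ preserves $\tau$, and therefore $r$. Let $a,b\in\m$ have differentials $\xi,\eta$.

(1) We have $\tau(a^3,b;\cdot)=3a^2\tau(a,b;\cdot)+3a\,\rho(a,a;b,\cdot)$. This vector field vanishes at the origin. It acts on $\m/\m^2$ by $\zeta\mapsto3w(\zeta)\xi$, where $w=\rho(\xi,\xi;\eta,\cdot)$. Since $w(\xi)=0$, the maps $\zeta\mapsto\zeta+cw(\zeta)\xi$ preserve $r(x)$ for all $c$. For $\zeta\in\ker w$ this gives
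$$r(\eta+cw(\eta)\xi,\zeta)=r(\eta,\zeta).$$
The coefficient of $c^2$ yields $r(\xi,\eta)^2r(\xi,\zeta)=0$. So the form $r(\xi,\cdot)$ vanishes on the orthogonal of any non-isotropic vector, and has rank at most one.

(2) Over any field of characteristic zero, (1) and Gauss's lemma give $r=c(\xi)\ell(\xi,\eta)^2$, where $c$ and $\ell$ are polynomials and $\ell$ is linear in $\eta$. If $r\neq0$, the identity $r(\xi,\xi)=0$ forces $\ell(\xi,\xi)=0$. Hence $\ell$ is bilinear and skew, and $c$ is constant. Thus $r=s\varpi^2$ pointwise. As $\varpi\mapsto\varpi^2$ is a proper two-to-one immersion away from zero, $\varpi$ can be chosen smooth locally.

The operator $\gamma=s\tau-\tau_{1,\varpi}$ has zero symbol, so it is a tensor, and $\Gamma=-Z_\varpi$. The vector field
$$s\tau(u,v;\cdot)=\varpi(\varpi(u,v),\cdot)+\gamma(u,v;\cdot)$$
preserves $\varpi^2$, hence $\varpi$. By (\ref{eq:jac}) this is the hypothesis of lemma \ref{lem:key}. So $\gamma=0$ and $Z_\varpi=0$.

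(3) Here $\tau$ is a tensor. The field $\tau(a^2/2,b;\cdot)$ vanishes at the origin and acts on $\m/\m^2$ by $\zeta\mapsto\tau(\xi,\eta;\zeta)\xi$. Evaluating the invariance of $\tau$ on $(\xi,\eta;\xi)$ gives $2\tau(\xi,\eta;\xi)^2=0$. So $\tau$ is totally skew, and it vanishes by (J3).
\end{proof}

\subsection{The symbol determines the deformation}

\begin{prop}\label{prop:rigid}
Let two Jordan deformations agree modulo $\e^n$, and write $\alpha-\alpha'=\e^n\gamma+O(\e^{n+1})$. Then $\gamma$ is admissible with $\Gamma=0$. If $r_\gamma=0$, the deformations agree modulo $\e^{n+1}$ after an equivalence of the form $1+\e^nT$.
\end{prop}
\begin{proof}
Subtracting the two Jordan identities shows that $fg+\e(B_n-B'_n)$ is a Jordan deformation of order one. Its associator is $\e\gamma$, which proves the first claim.

Suppose $r_\gamma=0$. It suffices to show that $\gamma=0$, for then $B_n-B'_n$ is a symmetric cocycle. By proposition \ref{prop:lead}(3), there is a dense set of points near which one of the following cases occurs.

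\emph{First case: }$\alpha=O(\e^n)$. The coefficients of $\e^n$ in $\alpha$ and $\alpha'$ have the same symbol. They are equal by proposition \ref{prop:lead}.

\emph{Second case: }$\alpha=s\e^k\tau_{1,\varpi}+O(\e^{k+1})$ with $k<n$ and $\varpi\neq0$. Put $V=\gamma(u,v;\cdot)$ and $D=s\tau_{1,\varpi}(u,v;\cdot)$. Subtracting the identities (J1) for $\alpha$ and $\alpha'$ at order $\e^{n+k}$ gives $s\cL_V\tau_{1,\varpi}+\cL_D\gamma=0$. Taking symbols, we get $\cL_V\varpi=0$. Lemma \ref{lem:key} gives $\gamma=0$.
\end{proof}

\section{Proof of theorem \ref{thm:main}}

Let $(q,\pi)$ be a formal Poisson square. We pull everything back to the unbranched double cover on which $L$ is trivial. Its deck involution $\delta$ fixes $q$ and changes the sign of $\pi$.

\subsection{A Maurer--Cartan element}

Adjoin a variable $y$ of degree $0$ and a variable $\theta$ of degree $-1$. Put $W=y^2+\e q$. Define a bivector $\Pi=\{\,,\}$ by
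$$\{f,g\}=y\,\pi(f,g),\qquad\{y,f\}=-\tfrac\e2\,\pi(q,f),$$
for $f,g$ independent of $y$. One checks at once that $\{W,\cdot\}=0$.

\begin{lem}
Let $Z=Z_\pi$. For a suitable constant $c$, the polyvector field
$$P=W\partial_\theta+\Pi+c\,\theta Z$$
satisfies $[P,P]=0$.
\end{lem}
\begin{proof}
The Poisson square condition reads
$$qZ(f,g,h)+\tfrac12\big(\pi(f,g)\pi(q,h)+\pi(g,h)\pi(q,f)+\pi(h,f)\pi(q,g)\big)=0.$$
Taking $f=q$ gives $qZ(q,\cdot,\cdot)=0$. Since $\cA_x[[\e]]$ is a domain, $Z(q,\cdot,\cdot)=0$.

The same condition shows that $Z_\Pi=WZ$ on functions independent of $y$. As $W$ is a Casimir,
$$0=Z_\Pi(W,f,g)=2yZ_\Pi(y,f,g)+\e WZ(q,f,g).$$
Hence $Z_\Pi(y,f,g)=0$, and $Z_\Pi=WZ$ in general.

Now $[W\partial_\theta,\Pi]=0$ and $[W\partial_\theta,\theta Z]=\pm WZ$, because $\Pi$ and $Z$ both kill $dW$. We choose $c$ so that the latter term cancels $[\Pi,\Pi]$. The identity $[\Pi,[\Pi,\Pi]]=0$ gives $W[\Pi,Z]=0$, so $[\Pi,\theta Z]=0$. Finally $[W\partial_\theta,W\partial_\theta]=0$ and $[\theta Z,\theta Z]=0$.
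\end{proof}

Let $\iota$ be the involution $y\mapsto-y$, and let $\tr$ be the transposition defined in the appendix. The element $P$ is fixed by $\tr\iota$ and by $\delta\iota$.

\subsection{Quantizing the double cover}\label{sec:quant}

Give $y,\theta,\e$ the weights $1,2,2$. The three summands of $P$ have weights at least $0,1,2$. Let $U$ be the morphism of proposition \ref{prop:formal}, and set
$$m=\textrm{product}+\sum_{k\geq1}\frac1{k!}U_k(P,\dots,P).$$
Consider a term which contains $i$, $j$ and $l$ copies of the three summands. It has internal degree $i-l$, hence arity $2-i+l$, and its weight is at least $j+2l$. The arity is nonnegative, so there are finitely many terms of each weight. The same count applies to the Maurer--Cartan equation for $m$, which therefore holds.

Thus $m$ is an $A_\infty$-structure on $A^0\oplus\theta A^0$, where $A^0=\cO[[\e,y]]$. It has no curvature, since there are no elements of degree $2$. For $a,b\in A^0$ the count also gives
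$$m_1(\theta a)=\pm Wa+\cdots,\qquad m_2(a,b)=ab+\{a,b\}+\cdots,$$
where the dots denote terms of higher weight.

Put $K=m_1(\theta A^0)$. The $A_\infty$-relations of arity two show that $K$ is a two-sided ideal for $m_2$. The relation of arity three shows that the associator of $m_2$ on $A^0$ takes values in $K$. Hence
$$B=A^0/K$$
is an associative algebra. Dividing by $W$, weight by weight, gives
$$A^0=K\oplus\cO[[\e]]\oplus y\,\cO[[\e]].$$
The projection along $K$ does not lower the weight, and its coefficients are operators in $UE$.

Since $m$ is fixed by $\tr\iota$, the map $\iota$ is an anti-involution of $B$. Its fixed space $\cO[[\e]]$ is therefore a Jordan algebra for $f\circ g=\frac12(m_2(f,g)+m_2(g,f))$ modulo $K$. The elements of positive weight in this space are multiples of $\e$. So $\circ$ is a Jordan deformation. It is invariant under $\delta$ and descends to $X$. We call it $J(q,\pi)$.

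In any associative algebra the associator of the anticommutator is $\frac14[g,[f,h]]$. Modulo terms of weight at least three, we have in $B$
$$\tfrac14[g,[f,h]]=-\{\{f,h\},g\}=-y^2\pi(\pi(f,h),g)+\tfrac\e2\,\pi(f,h)\pi(q,g),$$
and $y^2=-\e q$. Therefore the associator of $J(q,\pi)$ is
\begin{equation}\label{eq:first}
\alpha=\e\,\tau_{q,\pi}+O(\e^2).
\end{equation}

\subsection{End of the proof}

A deformation of order one is determined up to equivalence by its associator, so (\ref{eq:first}) proves $(3)\Rightarrow(1)$. The implication $(1)\Rightarrow(2)$ is trivial.

Assume (2), and let $r=r_\tau$. By proposition \ref{prop:lead}, condition (3) holds with $q=\pm1$ on $\{r\neq0\}$, and with $q=0$ on the interior of $\{r=0\}$. The union of these two sets is dense.

Now suppose that the data are analytic. If $r=0$ then $\tau=0$. Otherwise $\{r\neq0\}$ is dense. The ring of analytic germs at a point is factorial. Apply the first step of the proof of proposition \ref{prop:lead}(2) over its field of fractions. With Gauss's lemma this gives $r=q\pi^2$, where $q$ and $\pi$ are analytic germs and the coefficients of $\pi$ are coprime.

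These coefficients remain coprime at nearby points. The factorization is unique up to the changes $(q,\pi)\mapsto(u^{-2}q,u\pi)$ with $u$ a unit, and these changes preserve $\tau_{q,\pi}$. The local factorizations thus define a real line bundle. After rescaling by smooth positive functions its transition functions are $\pm1$, and we get a global pair $(q,\pi)$. We have $\tau=\tau_{q,\pi}$ on $\{r\neq0\}$, hence everywhere. By (J3), $(q,\pi)$ is a Poisson square. \qed

\section{Proof of the classification theorems}

\subsection{Rank two}

Here $Z=0$ and $\pi$ is fixed.

\begin{lem}\label{lem:tri}
Let $n\geq1$.
\begin{enumerate}
\item If $Q'-Q=\e^nR+O(\e^{n+1})$, then $J(Q')-J(Q)=\e^n\beta+O(\e^{n+1})$, where $\e\beta$ is the first order term of $J(\e R)$. In particular the difference of the associators has symbol $R$ at order $\e^n$.
\item If $v\in\e^n\Gamma(E)[[\e]]$, then $J(e^{\cL_v}Q)$ is obtained from $J(Q)$ by an equivalence congruent to $1+v$ modulo $\e^{n+1}$.
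\end{enumerate}
\end{lem}
\begin{proof}
(1) The element $P$ is affine in $Q$. In each weight, $J(Q)$ is obtained from $P$ by finitely many $\R[[\e]]$-multilinear operations. Since $Q\equiv0$ modulo $\e$, the coefficient $\beta$ is the derivative of $J$ at $Q=0$, $\e=0$, in the direction $R$. The last claim follows from (\ref{eq:first}).

(2) Write $\cL_v\pi=a\pi$ and $e^{t\cL_v}Q=\e q_t\pi^2$, so that $\dot q=v(q)+2aq$. Let $P=P_t$ be the corresponding family, and put $\tilde v=v-ay\partial_y$. Then
$$\dot W-\cL_{\tilde v}W=2aW.$$
The bivector $\Delta=\dot\Pi-\cL_{\tilde v}\Pi$ vanishes on pairs of functions independent of $y$. Applying $d/dt-\cL_{\tilde v}$ to $\{W,\cdot\}=0$ gives $\Delta(y,f)=-W\pi(a,f)$.

So $\dot P-[\tilde v,P]$ is divisible by $W$. Hence there is an element
$$\chi=\tilde v\pm2a\,\theta\partial_\theta\pm\theta\,\Delta/W$$
of degree zero such that $\dot P-[\chi,P]$ has the form $\theta S$. This difference is killed by $[P,\cdot]$. The part of $[P,\theta S]$ which is not divisible by $\theta$ is $WS$, up to signs. So $S=0$ and $\dot P=[\chi,P]$.

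It follows that $\dot m=[\psi,m]$, where $\psi=\sum_{k\geq0}\frac1{k!}U_{k+1}(\chi,P,\dots,P)$. The sum converges by the count of section \ref{sec:quant}. The element $\psi$ is fixed by $\tr\iota$ and $\delta\iota$, and has no component of arity zero, for degree reasons. The flow of its component of arity one therefore carries $K$ to $K_t$, and carries $m_2$ to $(m_2)_t$ modulo $K_t$. It induces an isomorphism of algebras with involution, and thus an equivalence. On $\cO$, this component equals $v$ plus terms of weight greater than $2n$, which gives the stated congruence.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:two}]
The map is well defined by lemma \ref{lem:tri}(2).

\emph{Surjectivity. }Suppose that a Jordan deformation agrees with $J(Q)$ modulo $\e^n$. Let $\gamma$ be as in proposition \ref{prop:rigid}. In rank two every symbol is a multiple of $\pi^2$. By lemma \ref{lem:tri}(1) we can change $Q$ at order $\e^n$ so that $r_\gamma=0$. The two deformations then agree modulo $\e^{n+1}$ after an equivalence $1+\e^nT$. This process converges.

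\emph{Injectivity. }Suppose that an equivalence $1+\e^nT_n+\cdots$ carries $J(Q)$ to $J(Q')$, and that $Q\equiv Q'$ modulo $\e^n$. The associators agree modulo $\e^{n+1}$. By lemma \ref{lem:tri}(1), $Q\equiv Q'$ and $J(Q)\equiv J(Q')$ modulo $\e^{n+1}$. Hence $T_n$ is a cocycle, that is, a section of $E$. Replace $Q$ by its transform under $\exp(\e^nT_n)$. By lemma \ref{lem:tri}(2) we are in the same situation with $n+1$ in place of $n$. In the limit, a formal diffeomorphism carries $Q$ to $Q'$.
\end{proof}

\subsection{Reconstruction of the commutator}

We now work in any rank, under the hypotheses of theorem \ref{thm:unbr}, on the cover where $L$ is trivial. Let $\circ$ satisfy (\ref{eq:lead}), and put
$$t=s\e^{-k}\alpha,\qquad\Lambda=\R[[\e]][\lambda]/(\lambda^2+s\e^k).$$

\begin{prop}\label{prop:bracket}
There is a unique skew operator $b=\pi+\e b_1+\cdots$ such that $\star=\circ+\lambda b$ is associative.
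\end{prop}
\begin{proof}
For any skew $b$, the associator of $\star$ is
\begin{equation}\label{eq:star}
s\e^k\big(t(f,h;g)-b(b(f,h),g)-Z_b(f,g,h)\big)+\lambda\Psi(f,g,h).
\end{equation}
Here $\Psi(f,g,h)=-\ell(h;f,g)-\ell(f;g,h)$, and
$$\ell(a;f,g)=b(a,f\circ g)-b(a,f)\circ g-f\circ b(a,g).$$
The cyclic permutations of $\Psi$ determine $\ell$. Using (J3), we see that $\star$ is associative if and only if
$$\textrm{(L)}\quad\ell=0,\qquad\qquad\textrm{(T)}\quad t(f,h;g)=b(b(f,h),g).$$
Both hold modulo $\e$ for $b=\pi$. Suppose that they hold modulo $\e^j$, with $j\geq1$.

\emph{First step: condition (L). }The first term of (\ref{eq:star}) is $O(\e^{k+j})$. Take the coefficient of $\lambda\e^j$ in the pentagon identity, which the associator of any product satisfies. It shows that the coefficient of $\e^j$ in $\Psi$ is a Hochschild cocycle. This cocycle is symmetric in $f,h$. By the HKR theorem it is the coboundary of an operator, whose skew part has the same coboundary. Correcting $b$ at order $\e^j$, we obtain (L) modulo $\e^{j+1}$.

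\emph{Second step: an equation for the error. }Write
$$t(f,h;g)-b(b(f,h),g)=\e^j\gamma(f,h;g)+O(\e^{j+1}).$$
By (L), the operator $b(b(f,h),g)$ is a derivation of $\circ$ in $g$ and satisfies (J2), and $Z_b$ is a derivation in each argument, all modulo $\e^{j+1}$. Hence $\gamma$ is admissible, and $Z_b\equiv-\e^j\Gamma$.

Put $D=t(u,v;\cdot)$ and $V=\gamma(u,v;\cdot)$. By (\ref{eq:jac}), $\cL_Db\equiv\e^j\nu$, where
$$\nu=\Gamma(\pi(u,v),\cdot,\cdot)+\cL_V\pi.$$
Let $H=\pi(\pi(u,v),\cdot)$. The identity $\cL_Dt=0$ gives $\cL_H\gamma+\delta_\nu=0$ at order $\e^j$. Taking symbols,
\begin{equation}\label{eq:sym}
\cL_Hr_\gamma=-2\pi\nu.
\end{equation}

\emph{Third step: $\pi$ divides $r_\gamma$. }Work at a point where $\pi\neq0$. Take $u=a^3/3$ and $v\in\m$, where $a\in\m$ has differential $\zeta$. Then $H$ vanishes at the origin and acts on $\m/\m^2$ by $2\pi(\zeta,dv)N_\zeta$, where $N_\zeta(g)=\pi(\zeta,g)\zeta$. By (\ref{eq:sym}), the derivative of $r_\gamma$ along every $N_\zeta$ vanishes on the pairs $(\xi,\eta)$ with $\pi(\xi,\eta)=0$. By polarization the same holds for
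$$N(g)=\pi(\zeta,g)\xi+\pi(\xi,g)\zeta.$$

Let $\pi(\xi,\eta)=0$ and $\pi(\xi,\cdot)\neq0$. Adding a multiple of $\xi$ to $\eta$ if necessary, we may assume that $\pi(\xi,\cdot)$ is not a multiple of $\pi(\eta,\cdot)$. Choose $\zeta$ with $\pi(\zeta,\xi)=1$ and $\pi(\zeta,\eta)=0$. Then $N\xi=\xi$ and $N\eta=0$, so $2r_\gamma(\xi,\eta)=0$.

By Gauss's lemma, $r_\gamma=2\pi\sigma$ for a bilinear form $\sigma$. It is skew because $r_\gamma$ is symmetric, and it is smooth on $\{\pi\neq0\}$. By the Dedekind--Mertens lemma there is an $n$ with the following property: the product of a coefficient of $\sigma$ with any $n$ coefficients of $\pi$ is a polynomial in the coefficients of $\pi$ and of $r_\gamma$. Applying primitivity $n$ times, we see that $\sigma$ extends smoothly.

\emph{Fourth step: condition (T). }Replace $b$ by $b+\e^j\sigma$. This preserves (L) modulo $\e^{j+1}$ and replaces $\gamma$ by $\gamma-\delta_\sigma$. Now $r_\gamma=0$, so $\gamma$ is a tensor, and (\ref{eq:sym}) gives $\nu=0$. By lemma \ref{lem:key}, $\gamma$ vanishes on the dense set $\{\pi\neq0\}$. This completes the induction.

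For uniqueness, suppose that two solutions first differ by $\e^j\beta$. Then $\beta$ is a bivector by (L), and $\delta_\beta=0$ by (T). So $\pi\beta=0$, and $\beta=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:unbr}]
Let $\kappa$ be the involution $\lambda\mapsto-\lambda$ of $\Lambda$. By uniqueness, $b$ changes sign under $\delta$ and is transported by equivalences. Conversely, if $\circ+\lambda b$ is associative with $\circ$ symmetric and $b\equiv\pi$ skew, then $\circ$ is Jordan and satisfies (\ref{eq:lead}).

So our Jordan deformations are the Maurer--Cartan elements of $D_{poly}E\,\hat\otimes\,(\e,\lambda)$ which are fixed by $\tr\kappa$ and $\delta\kappa$, and in which $\lambda\e^0$ has coefficient $\pi$. The invariant gauge transformations are exactly the equivalences.

Take the morphism of proposition \ref{prop:formal} without the variables $y,\theta$. It restricts to a filtered quasi-isomorphism between the invariant subalgebras. It therefore induces a bijection on gauge classes of Maurer--Cartan elements \cite{K}, and this bijection preserves the coefficient of $\lambda\e^0$. On the polyvector side the invariant Maurer--Cartan elements are the series $\lambda(\pi+\e\pi_1+\cdots)$ which are Poisson and take values in $L$. The invariant gauge transformations are the formal diffeomorphisms.
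\end{proof}

\appendix

\section{Formality with symmetries}

Let $V$ be the graded vector space with coordinates $y$ and $\theta$. Let $T$ and $D$ be the DGLA of polyvector fields and of polydifferential operators of $E\times TV$, with coefficients polynomial in $y,\theta$. Both are graded by the degrees in $y$ and in $\theta$, where $\partial_y$ and $\partial_\theta$ count for $-1$.

The \emph{transposition} $\tr$ is the automorphism of $D$ given by conjugation with the antipode of the tensor coalgebra. It reverses the order of the arguments, with signs, and sends a product to the opposite product. On $k$-vector fields let $\tr=(-1)^{k-1}$. The HKR map commutes with $\tr$.

\begin{prop}\label{prop:formal}
Let $\delta$ be an involutive automorphism of $E$. There is an $L_\infty$-quasi-isomorphism $U:T\to D$ which preserves both gradings, commutes with $\tr$ and $\delta$, and whose linear part is the HKR map. The same holds without $V$.
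\end{prop}
\begin{proof}
We first need some quasi-isomorphism $U'$ preserving the gradings. Without $V$, this is the main theorem of \cite{C}. With $V$, we use Kontsevich's morphism for graded vector spaces \cite{K,CF}. It is equivariant under linear maps. Its components of arity at least two vanish when all arguments are vector fields, and when one argument is a linear vector field. These are the properties used in the globalization of \cite[sections 2 and 3]{C}, which follows Dolgushev \cite{D}. Carry out that globalization with the formal fibre $\R^r_{formal}$ replaced by $\R^r_{formal}\times V$. The Fedosov differential, its contracting homotopy and the twisting element involve only the first factor. So the resolutions, the twisting and the contraction are unchanged, and they commute with rescalings of $y$ and $\theta$. This gives $U'$.

Choose a contraction of $D$ onto $T$ whose inclusion is the HKR map, and which is compatible with the gradings and with the finite group generated by $\tr$ and $\delta$. Homotopy transfer gives a minimal $L_\infty$-algebra $T'$ on the space $T$, with the Schouten bracket as binary bracket. It also gives equivariant quasi-isomorphisms $i:T'\to D$ and $p:D\to T'$. The composite $F=pU'$ is an $L_\infty$-isomorphism. After composing with a Lie automorphism of $T$, we may assume that its linear part is the identity.

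Write $F^\tr=\tr F\tr$. The automorphism $u=F^{-1}F^\tr$ is pro-unipotent and satisfies $u^\tr=u^{-1}$. Hence $Fu^{1/2}$ commutes with $\tr$. Repeat this step for $\delta$, within the morphisms commuting with $\tr$. Composing the result with $i$ gives $U$.
\end{proof}

\end{document}
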